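# Discrete Euler–Poincaré reduction on the diffeomorphism group: convergent Poisson maps for ideal compressible fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobenko and Suris proved that the discrete Euler–Poincaré equations on a finite-dimensional Lie group define a Lie–Poisson map, provided the Legendre transformation is invertible. They proposed extending this to ideal compressible fluids. We do so on the full diffeomorphism group of the torus, for a class of models that includes non-isentropic gas dynamics and ideal magnetohydrodynamics. Under a pointwise inequality on the discrete Lagrangian, we prove that the Legendre transformations are invertible, that the resulting Poisson map can be iterated for a time independent of the step, and that the iterates converge at second order throughout the lifespan of any smooth solution. The inequality is sharp up to the case of equality.

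## 1. Known results and what is new

The main theorem of Bobenko and Suris [BS, Theorems 3.3 and 4.2] is a discrete version of the semidirect product theory of [HMR]. It derives the discrete Euler–Poincaré equations from a constrained variational principle. It then shows that they define a Poisson map *if* the Legendre transformation is invertible. The paper ends with a problem: "It would be interesting and important to apply the above theory to the infinite dimensional case, e.g. to discretization of ideal compressible fluids motion."

The closest results known to me are the following.

* **Finite dimensions.** The theory has been developed for Lie groups [MPS] and Lie groupoids [We, MMM]. Marrero, Martín de Diego and Stern [MMS] treat arbitrary Lagrangian submanifolds of symplectic groupoids. They show, by a dimension count, that if one Legendre transformation is a local diffeomorphism then so is the other. The flow is then a local Poisson automorphism.
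* **Diffeomorphism groups.** Moser and Veselov [MV] studied a discrete Lagrangian system on area-preserving diffeomorphisms of the plane. It has nontrivial dynamics only for special data, and its continuum limit gives constant-pressure flows. For the continuous-time incompressible flow, the Poisson property is proved in [VM].
* **Spatial discretizations.** The schemes of [P+, BG, GG] replace the diffeomorphism group by a matrix group with a nonholonomic constraint. The recent paper [R+] obtains a Lie–Poisson discretization of incompressible flow.
* **Convergence.** There are convergence theorems for minimization schemes [CSW, MT], for a particle method [GMN], and for implicit Runge–Kutta methods applied to symmetric hyperbolic systems [KL]. They do not provide Lie–Poisson maps.

In infinite dimensions the difficulty is analytic. Inverting the Legendre transformation means solving a nonlinear system of PDEs. Each step can lose derivatives, and there is no spatial mesh to bound the frequency of sound waves.

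Theorem 1 below is the Bobenko–Suris theorem for Fréchet Lie groups. Its proof is the usual generating function argument, arranged to avoid dimension counting. The new results are these.

* **Theorem 2** proves the invertibility hypothesis for compressible continua, with uniform existence and convergence. To my knowledge it gives the first discretization of the compressible Euler equations that is proved both to preserve their Lie–Poisson bracket exactly and to converge.
* **Theorem 3** is a converse for the nonlinear scheme. In particular, the standard "kinetic minus potential" discrete Lagrangian fails for gas dynamics.

## 2. The reduction theorem for Fréchet Lie groups

We use the right-invariant conventions of [BS, §4]. Let $G$ be a Fréchet Lie group [Mi] acting smoothly on a Fréchet manifold $\mathcal P$, with infinitesimal action $\phi(\eta)a$. Let $\mathfrak g^*$ be a Fréchet space in continuous nondegenerate pairing with $\mathfrak g$ and stable under $\mathrm{ad}^*$. Put $\langle y\diamond a,\eta\rangle=-y(\phi(\eta)a)$.

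A smooth function $f(m,a)$ on an open subset of $\mathfrak g^*\times\mathcal P$ is *admissible* if its partial derivatives satisfy $f_m\in\mathfrak g$ and $f_a\diamond a\in\mathfrak g^*$ at every point. The bracket of admissible functions is

$$\{f,f'\}=-\langle m,[f_m,f'_m]\rangle-f_a(\phi(f'_m)a)+f'_a(\phi(f_m)a).\tag{1}$$

A map is *Poisson* if composition with it preserves admissibility and (1).

Let $\Lambda(w,a)$ be smooth on an open set $\mathcal U\subset G\times\mathcal P$. Let $m^1=d_w\Lambda$ be its right-trivialized derivative, and let $m^0=\mathrm{Ad}_w^*m^1+\Lambda_a\diamond a$. Assume that $m^0,m^1$ are smooth maps into $\mathfrak g^*$. The two Legendre transformations are

$$\mathbb F_0(w,a)=(m^0,a),\qquad \mathbb F_1(w,a)=(m^1,wa).$$

**Theorem 1.** (a) A sequence with $a_{k+1}=w_ka_k$ makes $\sum\Lambda(w_k,a_k)$ stationary under the variations

$$\delta w_k\,w_k^{-1}=\eta_{k+1}-\mathrm{Ad}_{w_k}\eta_k,\qquad \delta a_k=\phi(\eta_k)a_k,$$

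with $\eta_k$ vanishing at the endpoints, if and only if

$$\mathrm{Ad}^*_{w_k}m_{k+1}=m_k-\Lambda_a(w_k,a_k)\diamond a_k,\qquad m_{k+1}=d_w\Lambda(w_k,a_k).\tag{2}$$

(b) If $\mathbb F_0,\mathbb F_1$ are diffeomorphisms onto open sets, then $\Phi=\mathbb F_1\circ\mathbb F_0^{-1}:(m_k,a_k)\mapsto(m_{k+1},a_{k+1})$ is Poisson.

The case treated in [BS] is $\dim G<\infty$, with $\mathcal P$ an orbit of a representation.

*Proof.* For fixed $\bar a$ and variations $\eta_i=\delta g_i\,g_i^{-1}$, the chain rule gives

$$\delta\Lambda(g_1g_0^{-1},g_0\bar a)=\langle m^1,\eta_1\rangle-\langle m^0,\eta_0\rangle.\tag{3}$$

Summing over the steps proves (a).

For (b), define a form on $\mathfrak g\times\mathfrak g^*$ by

$$\Omega_m((\eta,\mu),(\eta',\mu'))=\langle\mu',\eta\rangle-\langle\mu,\eta'\rangle-\langle m,[\eta,\eta']\rangle .$$

A function $f$ is admissible exactly when at each point there is $X_f\in\mathfrak g\times\mathfrak g^*$ such that $\Omega_m(X_f,(\eta,\mu))=Df(\mu,\phi(\eta)a)$ for all $(\eta,\mu)$. Explicitly, $X_f=(f_m,\ f_a\diamond a-\mathrm{ad}^*_{f_m}m)$. Substitution gives $\{f,f'\}=-\Omega_m(X_f,X_{f'})$.

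Fix $(w,a)\in\mathcal U$. Take $(g_0,g_1,\bar a)=(e,w,a)$ and $a_i=g_i\bar a$. A variation $Y=(\eta_0,\eta_1)$ changes $\mathbb F_i$ by $(\delta m^i,\phi(\eta_i)a_i)$. Put $J_iY=(\eta_i,\delta m^i)$. The exterior derivative of (3), together with the Maurer–Cartan equation, gives

$$\Omega_{m^0}(J_0Y,J_0Y')=\Omega_{m^1}(J_1Y,J_1Y').\tag{4}$$

Each $J_i$ is onto. Indeed, given $(\eta,\mu)$, let $(\delta w,\delta a)=(D\mathbb F_i)^{-1}(\mu,\phi(\eta)a_i)$. Set $\eta_i=\eta$, and determine $\eta_{1-i}$ from $\delta w\,w^{-1}=\eta_1-\mathrm{Ad}_w\eta_0$. This $Y$ produces the prescribed variations of $w$ and $a_i$, hence of $(w,a)$. So $J_iY=(\eta,\mu)$.

For admissible $f$, write $X_f=J_1Y_f$ at the point $\mathbb F_1(w,a)$. By (4) and the surjectivity of $J_0$, the function $f\circ\Phi$ is admissible, with $X_{f\circ\Phi}=J_0Y_f$. Applying (4) once more shows that brackets are preserved. ∎

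## 3. The main theorems

### The models

Let $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$. From now on $G$ is the group of smooth diffeomorphisms $g$ of $\mathbb R^d$ such that $g-\mathrm{id}$ is periodic. We take $\mathfrak g=\mathfrak g^*=C^\infty(\mathbb T^d,\mathbb R^d)$ with the $L^2$ pairing. We write $(Dv)_{ij}=\partial_jv_i$ and $(\operatorname{div}Y)_i=\sum_j\partial_jY_{ij}$.

Let $\pi$ be a representation of $GL_d^+$ on a finite-dimensional Euclidean space $E$, with derivative $r$. The group $G$ acts on $E$-valued fields by $(ga)\circ g=\pi(Dg)a$. One component of $a$ is the mass density $\rho$, which transforms as $\rho\mapsto\rho/\det F$ under $\pi(F)$.

Let $\mathcal P=V\subset C^\infty(\mathbb T^d,E)$ be a closed invariant subspace containing the constants. Let $\mathcal O\subset E$ be an open set of states with $\rho>0$, and let $\varepsilon\in C^\infty(\mathcal O)$ be the potential energy density. Define the stress $\sigma$ and the maps $Z_j(a):\mathbb R^d\to E$ by

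$$\sigma(a):A=\varepsilon(a)\operatorname{tr}A+\nabla\varepsilon(a)\cdot r(A)a,\qquad Z_j(a)\xi=r(\xi\otimes e_j)a .$$

The Euler–Poincaré equations of $\int(\frac12\rho|u|^2-\varepsilon(a))\,dx$ are

$$\rho(\partial_tu+u\cdot\nabla u)=\operatorname{div}\sigma(a),\qquad \partial_ta+u\cdot\nabla a=r(Du)a.\tag{5}$$

We assume that they are symmetric hyperbolic in the following sense.

**(H)** There is a smooth, symmetric, positive definite matrix $S(a)$ on $\mathcal O$ such that every $\mathcal O$-valued $a\in V$ satisfies

$$\operatorname{div}\sigma(a)=\sum_jP_j(a)\partial_ja,\qquad P_j=Z_j^{T}S.$$

The associated *acoustic form* is $\mathcal B_a[A]=S(a)r(A)a\cdot r(A)a\ge0$.

### The discrete Lagrangians

For a time step $h>0$, consider

$$\Lambda_h(w,a)=\int_{\mathbb T^d}\Big(\frac{\rho}{2h}|w(x)-x|^2-h\,W(Dw,a)\Big)dx.\tag{6}$$

Here $W$ is any function that is smooth near $\{I\}\times\mathcal O$ and is consistent and time-reversible:

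$$W(I,a)=\varepsilon(a),\qquad W(F,a)=\det F\;W(F^{-1},\pi(F)a).\tag{7}$$

The second identity says that

$$\widetilde W(F_0,F_1;a)=\det F_0\;W(F_1F_0^{-1},\pi(F_0)a)$$

is symmetric in $F_0,F_1$. Therefore $\mathcal K_a=\partial_{F_0}\partial_{F_1}\widetilde W(I,I;a)$ is a symmetric operator on matrices. Write $\mathcal K_a[A]=\mathcal K_aA:A$. Our stability condition is

$$\mathcal K_a[A]>\tfrac14\mathcal B_a[A]\quad\text{for all }a\in\mathcal O\text{ and all matrices }A\text{ of rank one}.\tag{St}$$

Let $\|\cdot\|_l$ be the $H^l$ norm, and set

$$|v|_l^2=\|v\|_l^2+h^2\|Dv\|_l^2,\qquad s=\lfloor d/2\rfloor+2 .$$

The letter $\Gamma$ denotes compact subsets of $\mathcal O$. For a field $a$, the notation $a\in\Gamma$ means that all its values lie in $\Gamma$.

**Theorem 2.** Assume (H), (7) and (St). For small $h$ there are open sets $\mathcal U_h\subset G\times V$ with the following properties.

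**(a) Poisson map.** Both Legendre transformations of $\Lambda_h$ are diffeomorphisms from $\mathcal U_h$ onto open subsets of $\mathfrak g^*\times V$. Hence (2) defines a diffeomorphism $\Phi_h$ between these open sets, and $\Phi_h$ is Poisson for the semidirect product bracket (1).

**(b) Uniform existence.** For every $\Gamma$ and $R$ there are $T,h_0,C>0$ and $\Gamma'$ such that the following holds. Let $h\le h_0$, and let $(m_0,a_0)\in\mathfrak g^*\times V$ satisfy $a_0\in\Gamma$ and $\|m_0\|_s+\|a_0\|_s\le R$. Then $(m_k,a_k)=\Phi_h^k(m_0,a_0)$ and $w_k$ are defined for $0\le kh\le T$, and

$$a_k\in\Gamma',\qquad |(w_k-\mathrm{id})/h|_s+\|a_k\|_s\le C.\tag{8}$$

**(c) Convergence.** Let $(u,\bar a)$ be any smooth solution of (5) on $[0,T^*)$, with $\bar a$ valued in $\mathcal O$ and $\bar a(0)\in V$. Let $T<T^*$. For small $h$, the iterates of $(m_0,a_0)=(\bar\rho u,\bar a)(0)$ exist for $kh\le T$, and for every $l$,

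$$\max_{kh\le T}\Big(\|m_k-(\bar\rho u)(kh)\|_l+\|a_k-\bar a(kh)\|_l\Big)=O(h^2).$$

**Theorem 3.** Assume (H) and (7). Suppose that $\mathcal K_{a_*}[A]<\frac14\mathcal B_{a_*}[A]$ for some $a_*\in\mathcal O$ and some $A$ of rank one. Then there are steps $h_j\to0$ and smooth data $(m_0^{(j)},a_*)$, bounded in $H^s$, with the following property. For any $T>0$, $C$ and $\Gamma'$, and all large $j$, no solution of (2) with these data satisfies (8) for all $kh_j\le T$.

### Examples

**Every model satisfying (H) has a stable Lagrangian.** For a smooth function $\kappa$ on $\mathcal O$, put

$$\Psi(F,a)=\varepsilon(a)-\tfrac12\kappa(a)|F-I|^2,\qquad W(F,a)=\tfrac12\big(\Psi(F,a)+\det F\;\Psi(F^{-1},\pi(F)a)\big).\tag{9}$$

Then (7) holds. Up to cubic terms at $(I,I)$, the function $\widetilde W$ is a function of $F_0$, plus a function of $F_1$, minus $\frac12\kappa(a)|F_1-F_0|^2$. Hence $\mathcal K_a=\kappa(a)\,\mathrm{Id}$, and (St) holds for $\kappa=1+\operatorname{tr}\mathcal B_a$, for example. This choice does not depend on the solution being approximated.

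**A criterion for (H).** Let $V$ consist of all $a=(a',\varsigma)$, where $a'$ is a list of closed differential forms including $\rho\,dx$, and $\varsigma$ is a list of scalar functions. Then (H) holds whenever the Hessian $\varepsilon_{a'a'}$ is positive definite.

To see this, put $r_{ij}=r(e_i\otimes e_j)$. Then $r_{ij}\varsigma=0$ and $r_{ij}a'=-dx^j\wedge\iota_{e_i}a'$. Since $a'$ is closed, Cartan's formula gives $\sum_jr_{ij}\partial_ja'=-\partial_ia'$. Let $e_\rho$ be the coordinate vector of $\rho$, so that $e_\rho\cdot r_{ij}a'=-\rho\delta_{ij}$. Then

$$(\operatorname{div}\sigma)_i=\sum_jr_{ij}a'\cdot\Big(\varepsilon_{a'a'}\partial_ja'+\big(\varepsilon_{a'\varsigma}-\rho^{-1}e_\rho\otimes\varepsilon_\varsigma\big)\partial_j\varsigma\Big).$$

This prescribes the blocks $S_{11}>0$ and $S_{12}$. Complete them by $S_{21}=S_{12}^T$ and $S_{22}=I+S_{21}S_{11}^{-1}S_{12}$.

**Gas dynamics.** Take $a=(\rho,\varsigma)$, with $\varsigma$ the specific entropy. Then $\sigma=-pI$ with $p=\rho\varepsilon_\rho-\varepsilon$, and (5) is the full compressible Euler system. The criterion requires only $c^2=p_\rho>0$, and $\mathcal B_a[A]=\rho c^2(\operatorname{tr}A)^2$.

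Thus Theorem 2 applies to (9) if $\kappa>\rho c^2/4$. Theorem 3 applies if $\kappa<\rho c^2/4$ at some state. The latter case includes the standard Störmer–Verlet Lagrangian, which is $\kappa=0$.

With $u_k=m_k/\rho_k$, and $\Lambda_\rho,\Lambda_\varsigma$ the $L^2$ gradients of $\Lambda_h$, equation (2) reads

$$w_k^*u_{k+1}^\flat=u_k^\flat+d\Lambda_\rho-\rho_k^{-1}\Lambda_\varsigma\,d\varsigma_k .$$

So Kelvin's circulation theorem holds exactly on isentropic material loops. Ertel's potential vorticity form $du^\flat\wedge d\varsigma$ is also transported exactly.

**Ideal magnetohydrodynamics.** For $d=3$, add the magnetic field $\mathbf B$ as a closed 2-form, and add $\frac12|\mathbf B|^2$ to $\varepsilon$. Then

$$\mathcal B_a[\xi\otimes n]=\rho c^2(\xi\cdot n)^2+|n\times(\xi\times\mathbf B)|^2 .$$

The threshold for (9) is $\kappa=(\rho c^2+|\mathbf B|^2)/4$.

**Scope and credit.** The results concern time discretization of smooth periodic flows without vacuum. They do not decide the case of equality in (St), which includes the material midpoint rule for a gas. The constant $\frac14$ is the analogue of the classical threshold for Newmark's method [Ne], and the energy in §5 is modelled on the modified energy of the linear leapfrog scheme. The $\kappa$-term in (9) resembles the $H^1$ kinetic energy of the α-models in [HMR].

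## 4. The Legendre transformations

### Explicit formulas

A change of variables gives

$$\Lambda_h(g_1g_0^{-1},g_0a)=\int\Big(\frac\rho{2h}|g_1-g_0|^2-h\widetilde W(Dg_0,Dg_1;a)\Big)dx.\tag{10}$$

Put $\Sigma(A,a)=\partial_{F_0}\widetilde W(I,I+A;a)$. The derivative of $\widetilde W(F,F;a)=\det F\,\varepsilon(\pi(F)a)$ at $F=I$ is $\sigma(a)$. By symmetry and Taylor's formula,

$$\Sigma(A,a)=\tfrac12\sigma(a)+\mathcal K_aA+N(A,a),\qquad N(A,a)=N_2(A,a)(A\otimes A),$$

with $N_2$ smooth. Define $M_az=\rho z-h^2\operatorname{div}(\mathcal K_aDz)$ and

$$\mathcal L_h(v,a)=\rho v-h\operatorname{div}\Sigma(hDv,a)=M_av-\tfrac h2\operatorname{div}\sigma(a)-h\operatorname{div}N(hDv,a).\tag{11}$$

If $w=\mathrm{id}+hv$, then $w^{-1}=\mathrm{id}-h\,v\circ w^{-1}$. Varying $g_0$ in (10) and using (3) gives $m^0$. The symmetry of (10) in $g_0,g_1$ gives $m^1(w,a)=-m^0(w^{-1},wa)$. Hence

$$m^0=\mathcal L_h(v,a),\qquad m^1=\mathcal L_{-h}(v\circ w^{-1},wa).\tag{12}$$

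Write $t_k=kh$, $w_k=\mathrm{id}+hv_k^+$ and $v_{k+1}^-=v_k^+\circ w_k^{-1}$. A solution of (2) then alternates between two operations.

The **drift** runs from $(v_k^+,a_k)$ to $(v_{k+1}^-,a_{k+1})$. At time $t_k+\tau$, with $0\le\tau\le h$, it is given by $v=v_k^+\circ(\mathrm{id}+\tau v_k^+)^{-1}$ and $a=(\mathrm{id}+\tau v_k^+)a_k$. With $D_t=\partial_t+v\cdot\nabla$, it solves

$$D_tv=0,\qquad D_ta=r(Dv)a.\tag{13}$$

The **kick** at time $t_k$ is the equation $\mathcal L_h(v_k^+,a_k)=\mathcal L_{-h}(v_k^-,a_k)$. With $[\![v]\!]=v^+-v^-$, it reads

$$\rho[\![v]\!]=h\operatorname{div}\big(\Sigma(hDv^+,a)+\Sigma(-hDv^-,a)\big).\tag{14}$$

### Standard inequalities

Throughout, $0<h\le1$, and constants do not depend on $h$. Since $s>d/2+1$, we have $\|v\|_{C^1}+h\|v\|_{C^2}\le C|v|_s$. Put $|f|_l^*=\|(1-h^2\Delta)^{-1/2}f\|_l$. Then

$$|\langle f,z\rangle|\le|f|_0^*|z|_0,\qquad |f+h\operatorname{div}Y|_l^*\le\|f\|_l+\|Y\|_l.\tag{15}$$

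We use Moser's inequalities [Ma, Ch. 2]. For $1\le|\alpha|\le l$ and smooth $\psi$,

$$\begin{aligned}\|fg\|_l&\le C(\|f\|_\infty\|g\|_l+\|f\|_l\|g\|_\infty),\\ \|[\partial^\alpha,f]g\|_0&\le C(\|Df\|_\infty\|g\|_{l-1}+\|f\|_l\|g\|_\infty),\\ \|\psi(f)\|_l&\le C(\|f\|_\infty)(1+\|f\|_l).\end{aligned}\tag{16}$$

Sobolev multiplication also gives $\|[\partial^\alpha,f]g\|_0\le C\|f\|_{\max(l,s)}\|g\|_{l-1}$.

Assume (St) until the end of §6. Let $\mathcal Q_a$ be either $\mathcal K_a$ or $\mathcal K_a-\frac14\mathcal B_a$. Both are positive on rank-one matrices. If $a\in\Gamma$ and $\|a\|_{C^1}\le L$, Gårding's inequality [Gi] gives

$$\int\mathcal Q_a[Dz]\ge c(\Gamma)\|Dz\|_0^2-C(\Gamma,L)\|z\|_0^2 .$$

Therefore, for $h\le h_0(\Gamma,L)$,

$$\int\big(\rho|z|^2+h^2\mathcal Q_a[Dz]\big)\ge c(\Gamma)|z|_0^2.\tag{17}$$

For smooth $a$, Lax–Milgram and elliptic regularity now show that $M_a:H^{l+1}\to H^{l-1}$ is invertible for every $l\ge0$. Moreover,

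$$|z|_l\le C\big(\Gamma,l,\|a\|_{\max(l,s)}\big)\,|M_az|_l^*.\tag{18}$$

For $l=0$ this follows from (17). For higher $l$ it follows by induction, because (15) and the last commutator bound give $|M_a\partial^\alpha z|_0^*\le C(|M_az|_l^*+|z|_{l-1})$ for $|\alpha|\le l$.

### Inversion

Let $\mathcal D_h(\Gamma,R)$ be the open set of $(v,a)\in\mathfrak g\times V$ with $a\in\operatorname{int}\Gamma$ and $|v|_s+\|a\|_s<R$.

**Lemma 4.** Given $\Gamma,R$, there are $R',h_0$ such that the following holds for $h\le h_0$.

1. If $(m,a)\in\mathfrak g^*\times V$, $a\in\Gamma$ and $|m|_s^*+\|a\|_s\le R$, then $\mathcal L_h(v,a)=m$ has a smooth solution with $|v|_s\le R'$.
2. The two maps $(v,a)\mapsto(\mathcal L_{\pm h}(v,a),a)$ are diffeomorphisms from $\mathcal D_h(\Gamma,R)$ onto open subsets of $\mathfrak g^*\times V$.

*Proof.* Since $\mathcal L_{-h}(v,a)=-\mathcal L_h(-v,a)$, it suffices to treat $+h$. On a ball $|v|_s\le R'$ in $H^{s+1}$ we have $\|hDv\|_\infty\le CR'h$ and $\|hDv\|_s\le R'$. Since $N$ vanishes to second order, (16) gives

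$$\|N(hDv,a)\|_s\le C'h,\qquad \|N(hDv,a)-N(hDv',a)\|_0\le C'h|v-v'|_0,$$

where $C'=C'(\Gamma,R,R')$. Consider the map

$$v\mapsto M_a^{-1}\big(m+\tfrac h2\operatorname{div}\sigma(a)+h\operatorname{div}N(hDv,a)\big).$$

Choose $R'\ge R$ large and then $h_0$ small. By (15) and (18), the map preserves the ball and is a contraction for $|\cdot|_0$. The ball is complete in this metric, because it is weakly compact in $H^{s+1}$. This gives a solution. The same estimate shows that $\mathcal L_h(\cdot,a)$ is injective on the ball.

A solution in the ball belongs to $C^{2,\gamma}$ for some $\gamma>0$. The principal coefficient of the system is $\partial_A\Sigma(hDv,a)=\mathcal K_a+O(h)$, which is positive on rank-one matrices. Schauder regularity for such systems [Gi] shows that $v$ is smooth whenever $m$ and $a$ are. This proves part 1.

At a smooth point, the derivative of $\mathcal L_h$ in $v$ is

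$$z\mapsto\rho z-h^2\operatorname{div}(\partial_A\Sigma(hDv,a)Dz).$$

It has smooth coefficients, and it is coercive by (17) for small $h$. So it is an isomorphism $H^{l+1}\to H^{l-1}$ for every $l$.

Apply the Banach inverse function theorem to $(\mathcal L_h(v,a),a)$ on $H^{l+1}\times H^l$, for each $l\ge s$. The local inverse for $l=s$ takes smooth data to smooth solutions, so the image is open in $\mathfrak g^*\times V$. By injectivity, near each smooth point the inverse agrees with the smooth local inverse for every $l$. It is therefore smooth in the Fréchet topology. ∎

**Proof of Theorem 2(a).** Exhaust $\mathcal O$ by compact sets $\Gamma_j\subset\operatorname{int}\Gamma_{j+1}$. Choose $h_j\downarrow0$ so that Lemma 4 holds for $(\Gamma_j,j)$ and $h\le h_j$. For $h_{j+1}<h\le h_j$, let $\mathcal U_h$ consist of those $(w,a)$, with $w=\mathrm{id}+hv\in G$, for which both $(v,a)$ and $(v\circ w^{-1},wa)$ lie in $\mathcal D_h(\Gamma_j,j)$.

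The map $(w,a)\mapsto(w^{-1},wa)$ is a diffeomorphism of $G\times V$. So the assertion follows from (12), Lemma 4 and Theorem 1. ∎

**Lemma 5 (one more step).** Let $\Gamma\subset\operatorname{int}\Gamma'$, $a_k\in\Gamma$ and $|v_k^+|_s+\|a_k\|_s\le R$. For $h\le h_0(\Gamma,\Gamma',R)$, the next drift and kick exist, and $(w_k,a_k)\in\mathcal U_h$. During the drift and just after the kick,

$$a\in\Gamma',\qquad |v|_s+\|a\|_s\le C(\Gamma',R).$$

The existence of the drift and its bounds do not require (St).

*Proof.* For small $h$ we have $h\|Dv_k^+\|_\infty\le\frac12$, so $\mathrm{id}+\tau v_k^+\in G$. Along particle paths, $Dv=Dv_k^+(I+\tau Dv_k^+)^{-1}$ is bounded and $a$ changes by $O(h)$. The energy method for (13), using (16), gives

$$\tfrac d{dt}\|v\|_j\le C\|v\|_j\quad(j=s,s+1),\qquad \tfrac d{dt}\|a\|_s\le C\|v\|_{s+1}\|a\|_s\le Ch^{-1}\|a\|_s .$$

The drift lasts for time $h$, so the bounds follow. By (11) and (15), $|m_{k+1}|_s^*\le C$, and Lemma 4 supplies $v_{k+1}^+$. Finally, $(w_k,a_k)\in\mathcal U_h$ for small $h$, because the index $j$ in the definition of $\mathcal U_h$ tends to infinity. ∎

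## 5. The stability estimate

Lemma 5 may lose a fixed factor at each step. We now show that a suitable energy loses only a factor $1+O(h)$.

A *path* is a finite sequence of drifts, with $a$ continuous in time and $V$-valued, and with arbitrary velocity jumps at the times $t_k$, $k\ge1$. It may end with a jump. Its *residuals* are

$$e_k=h^{-1}\big(\mathcal L_h(v_k^+,a_k)-\mathcal L_{-h}(v_k^-,a_k)\big).$$

**Proposition 6.** Let $l\ge s$. Let $(v,a)$ be a path with zero residuals, and let $(\tilde v,\tilde a)$ be a path with $\|\tilde e_k\|_{C^l}\le\delta\le1$. Suppose that at all times $a,\tilde a\in\Gamma$ and

$$\|v\|_{C^1}+h\|v\|_{C^2}+\|a\|_{C^1}+\|\tilde v\|_{C^{l+2}}+\|\tilde a\|_{C^{l+1}}\le L.\tag{19}$$

Put $X=|v-\tilde v|_l+\|a-\tilde a\|_l$. Then, for $h\le h_0(\Gamma,L,l)$,

$$X(t)\le C_0e^{C_1t}(X(0)+\delta),$$

where $C_0=C_0(\Gamma,l)\ge1$ and $C_1=C_1(\Gamma,L,l)$.

*Proof.* Put $z=v-\tilde v$ and $b=a-\tilde a$.

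**Step 1: coefficients.** Call $c=\psi(v,hDv,a)$ a *coefficient* if $\psi$ is smooth, and let $\tilde c$ be the same expression for the second path. We may cut off $\psi$ outside a neighbourhood of the compact set in which its arguments lie. By (19), the integral mean value formula and (16),

$$\|c\|_{C^1}+\|\tilde c\|_{C^{l+1}}\le C,\qquad\|c-\tilde c\|_l\le CX.\tag{20}$$

Splitting $c=\tilde c+(c-\tilde c)$ and using (16), we obtain, for $j\le l$ and $|\alpha|\le l$,

$$\|cg\|_j\le C(\|g\|_j+X\|g\|_\infty),\qquad \|[\partial^\alpha,c]g\|_0\le C(\|g\|_{l-1}+X\|g\|_\infty).\tag{21}$$

For $A=\pm hDv$ and $\tilde A=\pm hD\tilde v$ we also have

$$\|N(A,a)-N(\tilde A,\tilde a)\|_l\le ChX.\tag{22}$$

To prove (22), write the difference as

$$\big(N_2(A,a)-N_2(\tilde A,\tilde a)\big)(\tilde A\otimes\tilde A)+N_2(A,a)\big(A\otimes A-\tilde A\otimes\tilde A\big).$$

The first term is $O(h^2X)$ in $H^l$, by (20). With $U=A-\tilde A$, the last bracket equals $U\otimes U+U\otimes\tilde A+\tilde A\otimes U$. Since $\|U\|_l\le X$ and $\|U\|_\infty+\|\tilde A\|_{C^l}\le Ch$, that bracket is $O(hX)$ in $H^l$ and $O(h^2)$ in $L^\infty$. Now apply (21).

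**Step 2: the energy.** At time $t_k+\tau$ in a drift, and for $|\alpha|\le l$, put

$$z_\alpha=\partial^\alpha z,\quad b_\alpha=\partial^\alpha b,\quad q_\alpha=r(Dz_\alpha)a,\quad \beta_\alpha=b_\alpha+(\tfrac h2-\tau)q_\alpha .$$

Define

$$\mathcal E=\sum_{|\alpha|\le l}\int\Big(\rho|z_\alpha|^2+h^2\big(\mathcal K_a-\tfrac14\mathcal B_a\big)[Dz_\alpha]+S(a)\beta_\alpha\cdot\beta_\alpha\Big)dx .$$

We have $h\|q_\alpha\|_0\le C(\Gamma)|z_\alpha|_0$. Together with (17), this shows that $\mathcal E$ is comparable to $X^2$, with constants depending only on $\Gamma$ and $l$.

**Step 3: the drift.** Subtracting the two systems (13) gives

$$D_tz=-z\cdot\nabla\tilde v,\qquad D_tb=r(Dz)a+r(D\tilde v)b-z\cdot\nabla\tilde a .$$

Differentiate the first equation. In the commutator with $D_t$, split $v=\tilde v+z$ and use (16) and $\|Dz\|_\infty\le C$. This gives $\|D_t\partial^\nu z\|_0\le C\|z\|_{|\nu|}$ for $|\nu|\le l+1$. Differentiate the second equation and use (21). Altogether,

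$$\|D_tz_\alpha\|_0+h\|D_tDz_\alpha\|_0+\|D_tb_\alpha-q_\alpha\|_0\le CX .$$

Since $\|D_ta\|_\infty\le C$, we also have $h\|D_tq_\alpha\|_0\le CX$. Hence

$$D_t\beta_\alpha=(D_tb_\alpha-q_\alpha)+(\tfrac h2-\tau)D_tq_\alpha$$

is $O(X)$ in $L^2$. The identity $\frac d{dt}\int f=\int(D_tf+f\operatorname{div}v)$ now yields

$$\tfrac d{dt}\mathcal E\le C\mathcal E.\tag{23}$$

**Step 4: the kick.** In this step $X$ means $X^++X^-$. Just after a kick $\tau=0$, and just before it $\tau=h$. Since $\mathcal B_a[Dz_\alpha]=Sq_\alpha\cdot q_\alpha$, expanding the square gives

$$\mathcal E^\pm=\sum_\alpha\Big(\langle M_az_\alpha^\pm,z_\alpha^\pm\rangle+\langle Sb_\alpha,b_\alpha\rangle\pm h\langle Sb_\alpha,q_\alpha^\pm\rangle\Big).$$

The operator $M_a$ is symmetric, and $q_\alpha=\sum_jZ_j\partial_jz_\alpha$. Integration by parts therefore gives

$$\mathcal E^+-\mathcal E^-=\sum_\alpha\langle\mathcal R_\alpha,z_\alpha^++z_\alpha^-\rangle,\qquad \mathcal R_\alpha=M_a[\![z_\alpha]\!]-h\sum_j\partial_j(P_j(a)b_\alpha).\tag{24}$$

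We claim that $|\mathcal R_\alpha|_0^*\le Ch(X+\delta)$.

Equation (14), its version with residual, and (19) give

$$\|[\![v]\!]\|_\infty+\|[\![\tilde v]\!]\|_{C^l}\le Ch.\tag{25}$$

Subtracting the two kick equations and using (H), we get

$$M_a[\![z]\!]=h\sum_jP_j(a)\partial_jb+hf+h\operatorname{div}Y,\tag{26}$$

where

$$\begin{aligned}f&=\sum_j(P_j(a)-P_j(\tilde a))\partial_j\tilde a-h^{-1}(\rho-\tilde\rho)[\![\tilde v]\!]-\tilde e_k,\\ Y&=h(\mathcal K_a-\mathcal K_{\tilde a})D[\![\tilde v]\!]+\sum_\pm\big(N(\pm hDv^\pm,a)-N(\pm hD\tilde v^\pm,\tilde a)\big).\end{aligned}$$

By (20), (22) and (25),

$$\|f\|_l\le C(X+\delta),\qquad\|Y\|_l\le ChX.\tag{27}$$

In (26), move the second-order part of $M_a$ to the right side. Then (21) and (27) give $\|\rho[\![z]\!]\|_{l-1}\le Ch(X+\delta)$. Multiplying by the coefficient $1/\rho$ and using (21) and (25), we obtain

$$\|[\![z]\!]\|_{l-1}\le Ch(X+\delta),\qquad \|[\![z]\!]\|_\infty\le Ch.\tag{28}$$

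Finally, applying $\partial^\alpha$ to (26) gives

$$\begin{aligned}\mathcal R_\alpha={}&-[\partial^\alpha,\rho][\![z]\!]+h\sum_j\big([\partial^\alpha,P_j(a)]\partial_jb-\partial_j(P_j(a))\,b_\alpha\big)+h\partial^\alpha f\\&+h\operatorname{div}\big(h[\partial^\alpha,\mathcal K_a]D[\![z]\!]+\partial^\alpha Y\big).\end{aligned}$$

By (21), (27) and (28), the first line and the argument of the divergence both have $L^2$ norm at most $Ch(X+\delta)$. The claim follows from (15).

Thus (24) gives $\mathcal E^+-\mathcal E^-\le Ch(\mathcal E^++\mathcal E^-+\delta^2)$. For small $h$ this implies

$$\mathcal E^++\delta^2\le e^{C'h}(\mathcal E^-+\delta^2).$$

Combining this with (23) and Step 2 proves the proposition. ∎

## 6. Proof of Theorem 2(b) and (c)

**Part (b).** Choose $\Gamma',\Gamma''$ with $\Gamma\subset\operatorname{int}\Gamma'$ and $\Gamma'\subset\operatorname{int}\Gamma''$. We use Proposition 6 with $l=s$. The comparison path is a constant rest state $(0,a_*)$ with $a_*\in\Gamma$, whose residuals vanish. Lemma 4 gives $v_0^+$ with $X(0)\le X_0=X_0(\Gamma,R)$. Let $C_0=C_0(\Gamma'',s)$.

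Suppose that $X(t_i+)\le2C_0X_0$ and $a_i\in\Gamma'$ for all $i\le k$. By Lemma 5, $(w_i,a_i)\in\mathcal U_h$ for these $i$, and the solution extends through the kick at $t_{k+1}$. Up to that point it stays in $\Gamma''$ and satisfies (19), with $L$ independent of $h$ and $k$. Proposition 6 gives

$$X(t_{k+1}+)\le C_0e^{C_1t_{k+1}}X_0 .$$

By (13), the values of $a_{k+1}$ lie within distance $C(L)t_{k+1}$ of $\Gamma$. Choose $T$ so that $e^{C_1T}\le2$ and the $C(L)T$-neighbourhood of $\Gamma$ lies in $\Gamma'$. The induction then continues as long as $t_{k+1}\le T$. ∎

**Part (c).** Let $g_t$ be the flow of $u$, so that $\bar a(t)=g_t\bar a(0)\in V$. The function

$$y(t,\tau)=\frac{g_{t+\tau}\circ g_t^{-1}-\mathrm{id}}\tau=u+\frac\tau2(\partial_tu+u\cdot\nabla u)+O(\tau^2)$$

is smooth across $\tau=0$. Put $\tilde a_k=\bar a(t_k)$ and $\tilde v_k^\pm=y(t_k,\pm h)$. Since $\mathrm{id}+h\tilde v_k^+=g_{t_{k+1}}\circ g_{t_k}^{-1}$, these values are joined exactly by drifts. All spatial derivatives of the resulting path are bounded uniformly for small $h$.

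Let $\mu(t,\tau)=\mathcal L_\tau(y(t,\tau),\bar a(t))$. By (11) and Taylor's formula, in every $C^l$ norm,

$$\mu(t,\tau)=\bar\rho u+\frac\tau2\Big(\bar\rho(\partial_tu+u\cdot\nabla u)-\operatorname{div}\sigma(\bar a)\Big)+\tau^2\mu_2(t)+O(\tau^3).$$

The linear term vanishes by (5). Therefore

$$\mu(t_k,h)=(\bar\rho u)(t_k)+O(h^2),\qquad \tilde e_k=\frac{\mu(t_k,h)-\mu(t_k,-h)}h=O(h^2).\tag{29}$$

Write $X_l$ for the quantity $X$ at Sobolev index $l$. Lemma 4 gives a smooth $v_0^+$ with $|v_0^+|_s\le C$. At time zero $b=0$, and $z=v_0^+-\tilde v_0^+$ satisfies

$$M_{a_0}z=m_0-\mu(0,h)+h\operatorname{div}\big(N(hDv_0^+,a_0)-N(hD\tilde v_0^+,a_0)\big).$$

By (18), (22) and (29), $|z|_l\le C_l(h^2+h|z|_l)$. Hence $X_l(0)=O(h^2)$ for every $l\ge s$.

Let $\Gamma'$ be a compact neighbourhood in $\mathcal O$ of the range of $\bar a$ on $[0,T]$. Suppose that $X_s(t_i+)\le1$ and $a_i\in\Gamma'$ for all $i\le k$, and that $t_{k+1}\le T$. Lemma 5 extends the solution by one step, within a fixed larger compact set, and gives (19) with $L$ independent of $h$ and $k$. Proposition 6 then gives $X_s(t_{k+1}+)\le Ch^2$. For small $h$ this recovers both induction hypotheses.

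So the solution exists for $kh\le T$, with uniform bounds on the first three terms of (19). These bounds do not involve $l$. Proposition 6 therefore applies for every $l\ge s$ and gives $X_l=O(h^2)$.

Finally, $\rho v$ and $\Sigma(hDv,a)$ are coefficients. By (11) and (20), $\|m_k-\mu(t_k,h)\|_{l-1}\le CX_l$. Together with (29), this proves (c). ∎

## 7. Proof of Theorem 3

By continuity and homogeneity, we may assume that $A=\xi_0\otimes n$ with $n\in\mathbb Z^d\setminus\{0\}$. At the state $a_*$, define

$$Z=\sum_pn_pZ_p,\qquad B=Z^TSZ,\qquad K\xi=\big(\mathcal K_{a_*}(\xi\otimes n)\big)n .$$

The matrices $B$ and $K$ are symmetric, and $\xi_0\cdot(K-B/4)\xi_0<0$. Hence, for some $\omega>4$, the matrix $K-B/\omega$ has an eigenvalue $-\gamma<0$. Let $\xi$ be a corresponding unit eigenvector. Put $\theta=(\rho_*/\gamma)^{1/2}$ and $M=\rho_*I+\theta^2K$. Then

$$\theta^2B\xi=\omega M\xi.\tag{30}$$

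For positive integers $j$, take

$$h=h_j=\theta/j,\qquad a_0=a_*,\qquad m_0=j^{-s}\xi\cos(jn\cdot x).$$

These data are bounded in $H^s$. Suppose that, for some $T,C,\Gamma'$ and infinitely many $j$, there is a solution satisfying (8) for $kh\le T$. By the drift part of Lemma 5, similar bounds hold during the drifts.

Fix a number of steps. The constants in the $O(\cdot)$ terms below may depend on this number. By (11), $\|v_0^+\|_{s-1}=O(h)$. By (13) and (14), each drift and each kick changes $(v,a)$ by $O(h)$ in $H^{s-1}$. Thus

$$\|v\|_{s-1}+\|a-a_*\|_{s-1}+\|hDv\|_{s-1}=O(h).\tag{31}$$

Let $\mathcal Ff=j^s\hat f(jn)$, where $\hat f$ denotes the Fourier coefficients of $f$. Then

$$|\mathcal Ff|\le C\min(\|f\|_s,\ h^{-1}\|f\|_{s-1}),\qquad \mathcal F(h\partial_pf)=i\theta n_p\mathcal Ff .$$

The space $H^{s-1}$ is an algebra. So (31) shows that $v\cdot\nabla v$, $v\cdot\nabla a$ and $r(Dv)(a-a_*)$ are $O(h)$ in $H^{s-1}$. Applying $\mathcal F$ to (13) and integrating over one drift gives

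$$\mathcal Fv_{k+1}^-=\mathcal Fv_k^++O(h),\qquad \mathcal Fa_{k+1}=\mathcal Fa_k+i\theta Z\mathcal Fv_k^++O(h).$$

Similarly, each of

$$(\rho-\rho_*)v,\quad(\mathcal K_a-\mathcal K_{a_*})hDv,\quad h(P_p(a)-P_p(a_*))\partial_pa,\quad N(\pm hDv,a)$$

is $O(h^2)$ in $H^{s-1}$. So (11) and (H) give

$$\mathcal Fm_k=M\mathcal Fv_k^\pm\mp\tfrac{i\theta}2Z^TS\mathcal Fa_k+O(h).$$

Put $x_k=\xi^TM\mathcal Fv_k^+$ and $y_k=i\theta\,\xi^TZ^TS\mathcal Fa_k$. By (8), $|y_k|$ is bounded by a constant independent of both $j$ and $k\le T/h$. By (30) and the relations above,

$$y_0=0,\quad x_0=\tfrac12+O(h),\quad y_{k+1}=y_k-\omega x_k+O(h),\quad x_{k+1}=x_k+y_{k+1}+O(h).$$

Let $j\to\infty$ for each fixed $k$. We obtain a bounded sequence $(y_k)_{k\ge0}$ with

$$y_0=0,\qquad y_1=-\omega/2,\qquad y_{k+1}+y_{k-1}=(2-\omega)y_k .$$

Since $\omega>4$, this sequence is a nonzero multiple of $\lambda^k-\lambda^{-k}$ for some $\lambda<-1$. It is therefore unbounded, a contradiction. ∎
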